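\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\MX}{\mathbb X}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Step}{Step}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{A short proof of the cross theorem with analytic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $N$-fold cross formed by pseudoconvex domains and locally
pluriregular sets, and let $M$ be a proper analytic subset of a connected
neighborhood $U$ of $X$. Jarnicki and Pflug showed that all separately
holomorphic functions on $X\setminus M$ extend holomorphically to
$\wh X\setminus\wh M$, where $\wh X$ is the hull of the cross and $\wh M$ is
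analytic. We give a short proof from the same classical tools: the cross theorem
without singularities and the theorems of Grauert--Remmert and Dloussky. A Cauchy
integral in one variable moves the singularities to the point at infinity of an
auxiliary variable. One continuation argument along the fibers of $X$ then covers
every $N$ and every $U$.
\end{abstract}

\maketitle

\section{Introduction. Main Theorem}

Fix $N\geq2$, domains $D_j\subset\CC^{k_j}$, and non-empty sets $A_j\subset D_j$,
$j=1,\dots,N$. Write $n:=k_1+\dots+k_N$ and $A:=A_1\times\dots\times A_N$. These
data determine the \emph{$N$-fold cross}
\begin{gather*}
X=\MX(A_1,\dots,A_N;D_1,\dots,D_N):=X_1\cup\dots\cup X_N\subset\CC^n,\\
X_j:=A_1\times\dots\times A_{j-1}\times D_j\times A_{j+1}\times\dots\times A_N.
\end{gather*}
A \emph{fiber} of $X$ is a set
$\{(a_1,\dots,a_{j-1})\}\times D_j\times\{(a_{j+1},\dots,a_N)\}$ with
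$a_i\in A_i$. The cross is the union of its fibers, and it is connected.

For a subset $C$ of an open set $\Omega$, let $h_{C,\Omega}$ be the supremum of
all plurisubharmonic functions $u\leq1$ on $\Omega$ with $u\leq0$ on $C$, and let
$h^*_{C,\Omega}$ be its upper semicontinuous regularization. Set
$\omega_{C,\Omega}:=\lim_k h^*_{C\cap\Omega_k,\Omega_k}$, where
$\Omega_k\nearrow\Omega$ are relatively compact open subsets. A non-empty set $C$
is \emph{locally pluriregular} if $h^*_{C\cap\Omega,\Omega}$ vanishes on
$C\cap\Omega$ for every open $\Omega$. The \emph{hull} of $X$ is
\[
\wh X:=\{z\in D_1\times\dots\times D_N:\
\omega_{A_1,D_1}(z_1)+\dots+\omega_{A_N,D_N}(z_N)<1\}.
\]
If $M$ is an analytic subset of a neighborhood of $X$, then
$\CO_s(X\setminus M)$ consists of the \emph{separately holomorphic} functions on
$X\setminus M$, that is, those which are holomorphic on $L\setminus M$ for every
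fiber $L$.

The purpose of this note is to give a simpler proof of the following result of
Jarnicki and Pflug \cite{JP01b}.

\begin{MainTheorem}
Assume that each $D_j$ is pseudoconvex and each $A_j$ is locally pluriregular.
Let $U$ be a connected open neighborhood of $X$ and let $M\subsetneq U$ be
analytic. Then there is an analytic set $\wh M\subset\wh X$, empty or of pure
codimension one, with the following properties:
\begin{itemize}
\item $\wh M\cap U_0\subset M$ for some open set $U_0$ with
$X\subset U_0\subset U$;
\item each $f\in\CO_s(X\setminus M)$ is the restriction of a unique
$\wh f\in\CO(\wh X\setminus\wh M)$.
\end{itemize}
When $U=\wh X$, the union of the irreducible components of $M$ of codimension
one serves as $\wh M$.
\end{MainTheorem}

Section 3 contains a local lemma, and Section 4 deduces the theorem from it.

\begin{Remark}
(a) For $M=\varnothing$ this is the classical cross theorem (Theorem \ref{cross}
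below), developed in \cite{Sic69}, \cite{Zah76}, \cite{NZ95}, \cite{AZ01}, among
other papers. Special cases with singularities were obtained in \cite{Okt98},
\cite{Sic01}, and \cite{JP01a}.

(b) We know of two earlier proofs of the full statement; see also
\cite[Ch.~10]{JP11}. The proof in \cite{JP01b} first settles $U=\wh X$. It
represents $M$ by graphs outside a pluripolar set, straightens the graphs, and
increases a polyradius by an extremal argument. A general $U$ is then reached by
exhaustion, an induction on $N$, and a gluing with separate cases $N=2$, $N=3$,
$N\geq4$. The second proof \cite{JP09} starts from the extension theorem for
pluripolar singularities \cite{JP03}, which in turn rests on \cite{CS88} and
\cite{Chi93}.

(c) Our proof needs no description of $M$ beyond local equations. It uses no
exhaustion, no induction on $N$, no preliminary treatment of $U=\wh X$, and no
theory of pluripolar singularities. The simplification has two sources. First,
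near $M=g^{-1}(0)$ we write $f=\Phi(\,\cdot\,,1/g)$, where $\Phi$ is separately
holomorphic on a cross \emph{without} singularities. Second, we extend $f$ near
one point of $X$ at a time, so that only one complex direction is involved and
the gluing is immediate.

(d) The series defining $\Phi$ is of the classical Jacobi--Hartogs type. Such
expansions were applied to functions with singularities by Chirka \cite{Chi74}
and by Chirka and Sadullaev \cite{CS88}. From \cite{JP01b} we keep the plan of
extending to a neighborhood of $X$ and then applying Dloussky's theorem, the
open--closed argument along a fiber, the use of the Grauert--Remmert theorem for
exceptional fibers, and the reduction to hypersurfaces. Lemma \ref{hartogs} is a
variant of condition $(*)$ of that paper, and its preliminary continuation to a
circle occurs in \cite[Lemma 11]{JP03}.
\end{Remark}

\section{Auxiliary results}

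We write $\Delta(r):=\{w\in\CC:|w|<r\}$. In expressions such as
$P\times Q\setminus M$ and $P\cap Q\setminus M$, the set $M$ is removed last.

We quote two theorems, both of which are also used in \cite{JP01b}. (There the
first one is quoted for $N=2$ and rederived for larger $N$. We take it as known
for all $N$, as is done in \cite{JP03} and \cite{JP09}.)

\begin{Theorem}[cross theorem; \cite{NZ95}, \cite{AZ01}, see also
{\cite[Ch.~5]{JP11}}]\label{cross}
If the $D_j$ are pseudoconvex and the $A_j$ are locally pluriregular, then
$\wh X$ is a pseudoconvex domain containing $X$, and every $f\in\CO_s(X)$ extends
holomorphically to $\wh X$.
\end{Theorem}

\begin{Theorem}[see {\cite[Theorems 3.4.7 and 3.4.8]{JP00}}]\label{envelope}
Let $W\subset\Omega$ be domains in $\CC^n$ such that $\Omega$ is pseudoconvex and
all functions in $\CO(W)$ extend holomorphically to $\Omega$. Let
$M\subsetneq W$ be analytic.

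{\rm(a) (Dloussky \cite{Dlo77})} There is an analytic set $\wh M\subset\Omega$,
empty or of pure codimension one, such that $\wh M\cap W\subset M$ and all
functions in $\CO(W\setminus M)$ extend holomorphically to
$\Omega\setminus\wh M$.

{\rm(b) (Grauert--Remmert \cite{GR56})} If $M=S\cap W$ with $S$ analytic in
$\Omega$, then {\rm(a)} holds for the union $\wh M$ of the irreducible components
of $S$ of codimension one.
\end{Theorem}

In this formulation we have discarded the components of codimension at least two,
which are removable by Riemann's second extension theorem.

\begin{Lemma}\label{basic}
{\rm(a)} If $\Omega$ is bounded, $C\subset\Omega$, and $S$ is pluripolar, then
$\omega_{C,\Omega}=h^*_{C,\Omega}=h^*_{C\setminus S,\Omega}$.

{\rm(b)} Non-empty open sets are locally pluriregular. If $C$ and $C'$ are
locally pluriregular, then so are $C\times C'$, the set $C\setminus S$ for
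pluripolar $S$, and every non-empty intersection of $C$ with an open set.

{\rm(c) (Identity principle)} Let $V$ be a domain that meets a locally
pluriregular set $C$, and let $M\subsetneq V$ be analytic. If
$F\in\CO(V\setminus M)$ vanishes on $C\cap V\setminus M$, then $F\equiv0$.
\end{Lemma}

\begin{proof}
Part (a) is standard; see \cite{Kli91} and \cite[\S\,3.5]{JP00}. Local
pluriregularity can be tested on small neighborhoods, so in (b) only the product
needs an argument. Let $C\subset\Omega$, $C'\subset\Omega'$, and let $u$ be
admissible for $h_{C\times C',\Omega\times\Omega'}$. Then
$u(z,\cdot)\leq h_{C',\Omega'}$ for $z\in C$, so that
$u(\cdot,w)-h_{C',\Omega'}(w)$ is admissible for $h_{C,\Omega}$. Hence
$h^*_{C\times C',\Omega\times\Omega'}(z,w)\leq
h^*_{C,\Omega}(z)+h^*_{C',\Omega'}(w)$, which suffices. Part (c) holds because
$V\setminus M$ is connected and $C\cap V\setminus M$ is not pluripolar.
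\end{proof}

\section{A Hartogs lemma with singularities}

For $M\subset\CC^p\times\CC$ put $M_z:=\{w\in\CC:(z,w)\in M\}$.

\begin{Lemma}\label{hartogs}
Let $P\subset\CC^p$ be a polydisc, let $C\subset P$ be locally pluriregular, and
let $0<r<\rho<R$. Let $M$ be the common zero set of
$g_1,\dots,g_m\in\CO(P\times\Delta(R))$, where no $g_i$ vanishes identically.
Denote by $\CF$ the family of all functions $f$ on
$\big((P\times\Delta(r))\cup(C\times\Delta(R))\big)\setminus M$ such that
\begin{itemize}
\item $f$ is holomorphic on $P\times\Delta(r)\setminus M$;
\item $f(z,\cdot)$ is holomorphic on $\Delta(R)\setminus M_z$ for each $z\in C$.
\end{itemize}
Then every $a\in C$ lies in a polydisc $Q\subset P$ such that for each $f\in\CF$
there is an $F\in\CO(Q\times\Delta(\rho)\setminus M)$ with
\begin{equation}\label{agree1}
F=f\quad\text{on }(C\cap Q)\times\Delta(\rho)\setminus M.
\end{equation}
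\end{Lemma}

Condition \eqref{agree1} is equivalent to
\begin{equation}\label{agree2}
F=f\quad\text{on }Q\times\Delta(r)\setminus M.
\end{equation}
Indeed, \eqref{agree1} implies \eqref{agree2} by Lemma \ref{basic}(c). The
converse holds because each $M_z$ is either discrete in $\Delta(R)$ or equal to
$\Delta(R)$.

We prove the lemma in three steps. When $m=1$ we write $g$ for $g_1$.

\begin{Step}\label{s1}
Lemma \ref{hartogs} holds if $m=1$ and $g(a,\cdot)\not\equiv0$.
\end{Step}

\begin{proof}[Proof of Step \ref{s1}]
After increasing $\rho$ slightly, we may assume that $g(a,\cdot)$ has no zero on
the circle $T:=\partial\Delta(\rho)$. Choose a domain
$G\Subset\Delta(R)\setminus M_a$ containing $T$ and a disc $E\subset\Delta(r)$.
Then choose a polydisc $P_0\Subset P$ around $a$ such that $P_0\times G$ misses
$M$. Each $f\in\CF$ is separately holomorphic on $Y:=\MX(C\cap P_0,E;P_0,G)$, so
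by Theorem \ref{cross} the function $f|_Y$ has an extension
$\tilde f\in\CO(\wh Y)$. Since $\wh Y$ is open and contains $\{a\}\times T$,
there is a polydisc $Q\ni a$, independent of $f$, with $Q\times T\subset\wh Y$.
On $Q\times T$ we have $0<|g|\leq K$ for some constant $K$.

Define holomorphic functions on $Q\times\Delta(\rho)$ by
\begin{align*}
c_0(z,w)&:=\frac1{2\pi i}\int_T\frac{\tilde f(z,\zeta)}{\zeta-w}\,d\zeta,\\
c_k(z,w)&:=\frac1{2\pi i}\int_T\tilde f(z,\zeta)\,
\frac{g(z,\zeta)-g(z,w)}{\zeta-w}\,g(z,\zeta)^{k-1}\,d\zeta,\qquad k\geq1.
\end{align*}
The series
\[
\Phi(z,w,s):=\sum_{k=0}^\infty c_k(z,w)s^k
\]
converges locally uniformly on $Q\times\Delta(\rho)\times\Delta(1/K)$.

Fix $z\in C\cap Q$ and $w\in\Delta(\rho)$. Then $\tilde f(z,\cdot)=f(z,\cdot)$ on
$T$, and $g(z,\cdot)$ has finitely many zeros in $\Delta(\rho)$. Given $\eps>0$,
surround these zeros by disjoint closed discs in $\Delta(\rho)$ on which
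$|g(z,\cdot)|\leq\eps$, and let $\gamma$ be the positively oriented boundary of
their union. For $k\geq1$ the integrand of $c_k$, with $f$ in place of
$\tilde f$, is holomorphic in $\zeta\in\Delta(R)\setminus M_z$. We may therefore
integrate over $\gamma$ instead of $T$, which gives $c_k(z,w)=O(\eps^k)$. As
$\eps$ is arbitrary, $\Phi(z,w,\cdot)$ is an entire function.

If moreover $g(z,w)\neq0$, take $\eps<|g(z,w)|$. Then $w$ lies outside the discs.
Summing the geometric series on $\gamma$, we get
\[
\sum_{k=1}^\infty\frac{c_k(z,w)}{g(z,w)^k}
=-\frac1{2\pi i}\int_\gamma\frac{f(z,\zeta)}{\zeta-w}\,d\zeta .
\]
Adding $c_0$ and using Cauchy's formula, we obtain
\begin{equation}\label{formula}
\Phi\big(z,w,1/g(z,w)\big)=f(z,w),\qquad
(z,w)\in(C\cap Q)\times\Delta(\rho)\setminus M.
\end{equation}

We have seen that $\Phi$ is separately holomorphic on the cross
\[
\MX\big((C\cap Q)\times\Delta(\rho),\,\Delta(1/K);\ Q\times\Delta(\rho),\,\CC\big).
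\]
The hull of this cross is $Q\times\Delta(\rho)\times\CC$, because
$\omega_{\Delta(1/K),\CC}\equiv0$ and the other extremal function is $<1$ by the
maximum principle. Theorem \ref{cross} gives an extension
$\wh\Phi\in\CO(Q\times\Delta(\rho)\times\CC)$. By \eqref{formula}, the function
$F(z,w):=\wh\Phi(z,w,1/g(z,w))$ satisfies \eqref{agree1}.
\end{proof}

\begin{Step}\label{s2}
Lemma \ref{hartogs} holds if $m=1$.
\end{Step}

\begin{proof}[Proof of Step \ref{s2}]
The set $\Sigma:=\{z\in P:g(z,\cdot)\equiv0\}$ is pluripolar. Fix
$\rho'\in(\rho,R)$. Step \ref{s1}, applied with $\rho'$ at each
$b\in C\setminus\Sigma$, gives polydiscs $Q_b\ni b$ and, for $f\in\CF$, functions
$F_b\in\CO(Q_b\times\Delta(\rho')\setminus M)$. By \eqref{agree2} and the
identity principle, these agree on their overlaps. Hence
$f|_{P\times\Delta(r)\setminus M}$ extends holomorphically to $H\setminus M$,
where
\[
H:=\MX\big(\Omega,\Delta(r);P,\Delta(\rho')\big),\qquad
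\Omega:=\bigcup_{b\in C\setminus\Sigma}Q_b .
\]
The cross $H$ is a domain, and by Theorem \ref{cross} all functions in $\CO(H)$
extend to $\wh H$. So Theorem \ref{envelope}(b) continues our function to
$\wh H\setminus M$. By Lemma \ref{basic}(a),
\[
\omega_{\Omega,P}(a)\leq\omega_{C\setminus\Sigma,P}(a)=\omega_{C,P}(a)=0.
\]
Thus the open set $\wh H$ contains $\{a\}\times\Delta(\rho')$, and hence
$Q\times\Delta(\rho)$ for a polydisc $Q\ni a$ independent of $f$. The extension
satisfies \eqref{agree2}.
\end{proof}

\begin{Step}\label{s3}
Lemma \ref{hartogs} holds for every $m$.
\end{Step}

\begin{proof}[Proof of Step \ref{s3}]
Apply Step \ref{s2} to each set $g_i^{-1}(0)\supset M$. We get a common polydisc
$Q\ni a$ and, for $f\in\CF$, functions
$F_i\in\CO(Q\times\Delta(\rho)\setminus g_i^{-1}(0))$. By \eqref{agree2} and the
identity principle they agree on their overlaps, and their domains cover
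$Q\times\Delta(\rho)\setminus M$.
\end{proof}

\section{Proof of the Main Theorem}

Replacing $U$ by the component of $U\cap\wh X$ that contains $X$, we may assume
that $U\subset\wh X$. By Lemma \ref{basic}(b), the sets $A$ and $X_1,\dots,X_N$
are locally pluriregular.

Call an open set $V\subset U$ \emph{good} if every $f\in\CO_s(X\setminus M)$
coincides on $X\cap V\setminus M$ with some function in $\CO(V\setminus M)$. Open
subsets of good sets are good. Call a point of $X$ \emph{good} if it has a good
neighborhood.

\begin{Step}\label{s4}
If one point of a fiber is good, then all its points are good.
\end{Step}

\begin{proof}[Proof of Step \ref{s4}]
We may assume that the fiber is $\{a'\}\times D_N$ with
$a'=(a_1,\dots,a_{N-1})\in A':=A_1\times\dots\times A_{N-1}$. The set
$\Gamma:=\{b\in D_N:(a',b)\text{ is good}\}$ is open and non-empty, so it is
enough to show that it contains each of its accumulation points $c\in D_N$.

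Let $U'\subset U$ be a connected neighborhood of $(a',c)$ in which $M$ is the
common zero set of finitely many holomorphic functions, none identically zero.
Write the points of $\CC^n$ as $(z,w)\in\CC^{n-1}\times\CC$. Take
$b\in\Gamma\setminus\{c\}$ and choose affine coordinates in $\CC^{k_N}$ in which
$b=0$ and $c=(0,\dots,0,1)$. Then $(a',b)=(a,0)$ and $(a',c)=(a,1)$ for a point
$a\in\CC^{n-1}$. If $b$ was taken close enough to $c$, then
$\{a\}\times\overline{\Delta(3)}\subset U'$. Hence there are a polydisc $P\ni a$
and an $r\in(0,1)$ such that $P\times\Delta(3)\subset U'$ and $P\times\Delta(r)$
is good. The set $C:=P\cap(A'\times\CC^{k_N-1})$ is locally pluriregular, and
\[
X_N\cap(P\times\Delta(3))=C\times\Delta(3).
\]

Let $f\in\CO_s(X\setminus M)$. Its values on $C\times\Delta(3)\setminus M$,
together with its extension to $P\times\Delta(r)\setminus M$, define a member of
the family $\CF$ of Lemma \ref{hartogs}, with $\rho=2$ and $R=3$. The lemma gives
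a polydisc $V:=Q\times\Delta(2)\ni(a,1)$, independent of $f$, and an
$F\in\CO(V\setminus M)$ with $F=f$ on $X_N\cap V\setminus M$.

It remains to check that $F(x)=f(x)$ for $x\in X_j\cap V\setminus M$, $j<N$. Let
$L$ be the fiber through $x$ in the $j$-th direction. We identify $L\cap V$ with
a polydisc in $\CC^{k_j}$; this polydisc contains $a_j\in A_j$, and because of
$x$ it is not contained in $M$. Both $F$ and $f$ are holomorphic on
$L\cap V\setminus M$. They agree at those points whose $j$-th component is in
$A_j$, since such points lie in $X_N$. By Lemma \ref{basic}(c), $F(x)=f(x)$. So
$V$ is good and $c\in\Gamma$.
\end{proof}

\begin{Step}\label{s5}
All points of $X$ are good.
\end{Step}

\begin{proof}[Proof of Step \ref{s5}]
As $A$ is not pluripolar, there is a point $a\in A\setminus M$. Let
$P\subset U\setminus M$ be a polydisc around $a$. Then $Y:=X\cap P$ is an
$N$-fold cross that misses $M$, and Theorem \ref{cross} says that $\wh Y$ is a
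good neighborhood of $a$.

Two points of $A$ that differ in only one of their $N$ components lie on a common
fiber. Starting from $a$ and changing one component at a time, we see from Step
\ref{s4} that all points of $A$ are good. Every fiber meets $A$, so Step \ref{s4}
applies once more.
\end{proof}

\begin{Step}\label{s6}
The cross $X$ is contained in a good domain $W$.
\end{Step}

\begin{proof}[Proof of Step \ref{s6}]
We triple radii, as in Vitali's covering lemma. For $x\in X$ choose $r_x>0$ such
that the Euclidean ball $B(x,3r_x)$ is good, and put
$W:=\bigcup_{x\in X}B(x,r_x)$. This is a domain because $X$ is connected.

Given $f\in\CO_s(X\setminus M)$, let $f_x\in\CO(B(x,3r_x)\setminus M)$ be its
local extensions. Suppose that $B(x,r_x)$ meets $B(y,r_y)$ and that
$r_y\leq r_x$. Then $B(y,r_y)\subset B(x,3r_x)$, so $f_x=f=f_y$ on
$X\cap B(y,r_y)\setminus M$. Since $y$ belongs to some $X_j$, Lemma
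\ref{basic}(c) gives $f_x=f_y$ on $B(y,r_y)\setminus M$. Hence the restrictions
$f_x|_{B(x,r_x)\setminus M}$ define a function in $\CO(W\setminus M)$ that equals
$f$ on $X\setminus M$.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
We have $X\subset W\subset U\subset\wh X$. If $h\in\CO(W)$, then by Theorem
\ref{cross} the function $h|_X$ extends holomorphically to $\wh X$, and by Lemma
\ref{basic}(c) the extension equals $h$ on $W$. So Theorem \ref{envelope} applies
to $W\subset\wh X$ and the analytic set $M\cap W$.

Part (a) of that theorem gives an analytic set $\wh M\subset\wh X$, empty or of
pure codimension one, such that $\wh M\cap W\subset M$ and all functions in
$\CO(W\setminus M)$ extend to $\wh X\setminus\wh M$. Put $U_0:=W$. Since $W$ is
good, each $f\in\CO_s(X\setminus M)$ is the restriction of some
$\wh f\in\CO(\wh X\setminus\wh M)$. This function is unique by Lemma
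\ref{basic}(c), applied with $C=X_1\setminus M$. Finally, if $U=\wh X$, then
Theorem \ref{envelope}(b) with $S=M$ gives the last assertion.
\end{proof}

\end{document}
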